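\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\dg}{^\circ}

\title{Spanning on Theta-5 Among Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\Theta_5$-graph has spanning ratio less than $4.78$, even when it is built among line segment obstacles and compared with the visibility graph. The bound of $5.70$ in [Bose, Hill, and Ooms. Improved spanning on Theta-5, 2021] allows no obstacles. We also show that two obstacles suffice to bring the spanning ratio arbitrarily close to $4$.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in the plane, and let $S$ be a set of non-crossing segments with endpoints in $P$, called \emph{constraints}. Two points \emph{see} each other if the segment between them crosses no constraint. The \emph{visibility graph} joins all such pairs of $P$, with Euclidean lengths as weights. The constrained $\Theta_5$-graph is a sparse subgraph of it. Roughly, each vertex looks into five equal cones and keeps an edge to the closest vertex that it sees in each. Its \emph{spanning ratio} is the largest factor by which it stretches a distance of the visibility graph, and it is a \emph{$t$-spanner} if this ratio is at most $t$.

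For $S=\emptyset$ this is the usual $\Theta_5$-graph, which Bose, Hill, and Ooms~\cite{BHO} proved to be a $5.70$-spanner. We remove the hypothesis $S=\emptyset$ and lower the constant.

\begin{theorem}\label{main}
For every $P$ and $S$, the constrained $\Theta_5$-graph is a $4.78$-spanner of the visibility graph.
\end{theorem}

\begin{theorem}\label{lower}
For every $t<4$ there is a constrained $\Theta_5$-graph with $|S|=2$ that is not a $t$-spanner of the visibility graph.
\end{theorem}

The $\Theta_m$-graphs, with $m$ cones, go back to Clarkson~\cite{Clarkson} and Keil~\cite{Keil}. Bose, Morin, van Renssen, and Verdonschot~\cite{BMRV} published the first bounds for $m=5$, namely $9.96$ from above and $3.798$ from below. With constraints, Bose, Fagerberg, van Renssen, and Verdonschot~\cite{BFRV} obtained the ratio $2$ for $m=6$. Bose and van Renssen~\cite{BR} gave bounds for all $m\ge 6$ and left $m=5$ open. We know of no published bound for that case.

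As in~\cite{BMRV,BHO}, we leave $a$ by its edge $ac$ towards $b$, or leave $b$ by its edge $bd$ towards $a$, or do both, and finish by induction. Constraints cause two difficulties.
\begin{enumerate}
\item The vertex $c$ need not see $b$. It reaches $b$ along a convex chain, which can be longer than $ab$ however short $ac$ is.
\item When $ac$ and $bd$ cross, a constraint can separate $c$ from $d$ and force another detour.
\end{enumerate}
However, each link of a convex chain has an empty region on one side. We prove a better bound for such pairs, which weakens gradually as the region becomes shallower. Induction hypotheses that depend on an empty side were used in~\cite{BFRV,BR}. We also split pairs at a vertex along which a polygonal norm is additive, as Bose, De Carufel, Hill, and Stuart~\cite{BCHS} do for the directed $\Theta_6$-graph.

Section~\ref{prelim} sets up the induction. Section~\ref{analysis} treats all cases but one, and Section~\ref{crossing} treats the last, in which $ac$ and $bd$ cross. Section~\ref{lowersec} proves Theorem~\ref{lower}, and Section~\ref{open} states what remains open.

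\section{Preliminaries}\label{prelim}

Directions are measured in degrees, counter-clockwise from the positive $x$-axis. Let $e_\theta$ be the unit vector of direction $\theta$, let $p_\theta(z)=\langle z,e_\theta\rangle$, and write $x(z)=p_0(z)$. For $\theta\in\{18,90,162,234,306\}$, the \emph{cone} $C_\theta^a$ has apex $a$, bisector $e_\theta$, and angle $72\dg$. The constraints incident to a vertex $a$ cut its cones into \emph{subcones}; the other endpoint of such a constraint belongs to both adjacent subcones. In each subcone of $C_\theta^a$, the vertex visible from $a$ that minimizes $p_\theta$ is the \emph{neighbor} of $a$, and is joined to $a$ by an undirected edge. This defines the constrained $\Theta_5$-graph.

We assume general position as in~\cite{BR}: no three vertices are collinear, and no two span a direction that is a multiple of $18\dg$. The cone system has ten \emph{symmetries}: the rotations by multiples of $72\dg$ and the reflections in the bisectors.

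For $b\in C_\theta^a$, the \emph{canonical triangle} is $T_{ab}=\{z\in C_\theta^a: p_\theta(z)\le p_\theta(b)\}$. A set is \emph{empty} if it contains no vertex. A polygon is \emph{free} if its interior is empty and meets no constraint. ``Above $ab$'' and ``below $ab$'' are strict, and refer to the line through $a$ and $b$.

\begin{lemma}[\cite{BFRV}; see also {\cite[Lemma 1]{BR}}]\label{chain}
Let $u,v$ be vertices that see a point $o$, and suppose that no constraint with endpoint $o$ meets the interior of $\triangle uov$. Then $\triangle uov$ contains a convex chain of visibility edges from $u$ to $v$ that bounds a free polygon together with $uo$ and $ov$.
\end{lemma}

The chain is the side facing $o$ of the convex hull of the vertices of $P\setminus\{o\}$ in the triangle.

Call a visible pair $(a,b)$ \emph{flat} if $b-a$ has direction in $(-18\dg,18\dg)$, and \emph{steep} if it has direction in $(18\dg,54\dg)$. Every visible pair can be made flat by a symmetry and a choice of order. For a flat or steep pair, put
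\[
U_{ab}=\{z: p_{54}(z)>p_{54}(a),\ x(z)<x(b)\},\qquad
L_{ab}=\{z\in T_{ab}\cup U_{ab}: z\text{ is below }ab\}.
\]
Reflection in a vertical line, which we call \emph{mirroring}, defines these sets for pairs that point left. A flat pair thus has both $L_{ab}$ and $L_{ba}$.

\begin{definition}
A point $n$ of the plane is a \emph{floor} of the flat pair $(a,b)$ if the closed cone
\[
C_{90}^n=\{z:p_{-36}(z)\le p_{-36}(n),\ p_{36}(z)\ge p_{36}(n)\}
\]
contains $a$ and $b$, and no vertex of $L_{ab}\cup L_{ba}$ lies in its interior.
\end{definition}

We use the constants
\[
\sigma=\frac1{\cos36\dg},\qquad k=4.55,\qquad
K=\frac{\sigma+k\tan36\dg}{\cos18\dg}=4.775\ldots,\qquad
\tau=\frac{3-\sqrt5}2,
\]
together with $\kappa=\cos18\dg+\cos54\dg$ and $\delta=(K-k)\cos18\dg$. They satisfy
\[
\frac{\cos54\dg}{\kappa}=\tau,\qquad
\frac{\cos18\dg}{\kappa}=1-\tau=2\sin18\dg,\qquad
\frac{\sigma\cos18\dg}{\kappa}=2\tau,\qquad
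\delta<0.215<1-2\tau .
\]
Define the linear function
\[
\Gamma=\sigma\,(p_{18}+k\,p_{-36})=k\,p_{-72}+K\cos18\dg\,p_{18}.
\]
Then $\Gamma(e_{54})=1$, $\Gamma(e_{18})=K\cos18\dg=4.541\ldots$, and $\Gamma(e_{-54})>5.7$.

\begin{definition}
A visible pair $(a,b)$ has each of the following \emph{prices} that applies to it, in either order and after any symmetry.
\begin{itemize}
\item[(E)] $|ab|$, if $ab$ is an edge of the constrained $\Theta_5$-graph.
\item[(A)] $K\,x(b-a)$, if the pair is flat.
\item[(B)] $k\,x(b-a)+(\lambda-\rho_a)^++(\mu-\rho_b)^+$, if the pair is flat and has a floor $n$. Here $r^+=\max(r,0)$ and
\[
b-a=\lambda e_{18}+\mu e_{-18},\qquad \rho_a=p_{-36}(n-a)/\kappa,\qquad \rho_b=p_{36}(b-n)/\kappa.
\]
\item[(C)] $\Gamma(b-a)$, if the pair is steep and the part of $T_{ab}$ below $ab$ is empty.
\end{itemize}
\end{definition}

Every price is at least $|ab|$. By (A), every visible pair has the price $K\|b-a\|\le K|ab|$, where $\|z\|=\max_j p_{36j}(z)$ is a decagonal norm. We will show that every price bounds the graph distance from above.

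A \emph{walk} is a sequence of vertices in which consecutive pairs, its \emph{links}, are visible. We price it by adding up one price for each link. A price of $(a,b)$ is \emph{redeemed} if it is at least the price of some walk from $a$ to $b$ with two or more links.

\begin{lemma}\label{induction}
Suppose that every price of every non-adjacent visible pair is redeemed. Then the graph distance of each visible pair is at most each of its prices.
\end{lemma}

\begin{proof}
Let $\beta(a,b)$ be the infimum of the prices of $(a,b)$, and let $\beta_0>0$ be the least value of $\beta$. Suppose that some pair has graph distance greater than $\beta$, and take such a pair $(a,b)$ with $\beta(a,b)$ least. It is not adjacent. Choose a price $\pi$ of it that is smaller than both its graph distance and $\beta(a,b)+\beta_0$. Each link of a walk redeeming $\pi$ has $\beta\le\pi-\beta_0<\beta(a,b)$, so its graph distance is at most its price. Hence $a$ and $b$ are at graph distance at most $\pi$, a contradiction.
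\end{proof}

\section{Analysis}\label{analysis}

We start with two lemmas that are used in several cases.

\begin{lemma}\label{steep}
Let $(a,b)$ be steep, with $b-a=\alpha e_{18}+te_{54}$. Suppose that some walk from $a$ to $b$ has price at most $\Gamma(b-a)$, and that the part of $U_{ab}$ below $ab$ is empty. Then some walk from $a$ to $b$ has price at most $k\,x(b-a)-t$.
\end{lemma}

\begin{proof}
Below $ab$, the sets $U_{ab}$ and $T_{ba}$ agree up to their boundaries. The symmetry $\theta\mapsto252\dg-\theta$ takes $a-b$ to $\alpha e_{54}+te_{18}$, so (C) gives the price $\alpha+tK\cos18\dg$. The given walk has price at most $\alpha K\cos18\dg+t$. Averaging these with weights $0.1$ and $0.9$ shows that one of them is at most $4.19\alpha+1.36t$, whereas $k\,x(b-a)-t\ge4.32\alpha+1.67t$.
\end{proof}

\begin{lemma}\label{step}
Let $a$ see $b\in C_{18}^a$, let $c$ be the neighbor of $a$ in a subcone containing $b$, and suppose that $c$ is above $ab$. Let $c=v_0,\dots,v_r=b$ be the convex chain in $\triangle cab$, and put $z_i=v_{i+1}-v_i$.
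\begin{enumerate}
\item[(i)] The triangles $\triangle av_iv_{i+1}$ are free. The directions of the $z_i$ increase, and lie between $-72\dg$ and the direction of $b-a$.
\item[(ii)] A link with direction less than $-54\dg$ has the price $k\,p_{-72}(z_i)+2p_{18}(z_i)$.
\item[(iii)] A link with direction less than $18\dg$ has a price at most $\Gamma(z_i)$. Also $|ac|\le\Gamma(c-a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{chain} applies because $b$ and $c$ share a subcone, and the triangles subdivide its free polygon. So $v_1$ sees $a$ and lies in that subcone, which gives $p_{18}(v_1)>p_{18}(c)$. The rest follows from convexity.

(ii) Rotate by $72\dg$. The link becomes flat, with $\lambda>\mu$ and both endpoints in $C_{90}^a$. Let $n$ be the point from which $v_i$ has direction $126\dg$ and $v_{i+1}$ has direction $54\dg$. Then $\triangle nv_iv_{i+1}\subseteq\triangle av_iv_{i+1}$, so $n$ is a floor. The two values of $\rho$ are $\tau\lambda+(1-\tau)\mu$ and $(1-\tau)\lambda+\tau\mu$. The last two terms of (B) therefore add up to $(1-\tau)(\lambda-\mu)$, which is twice the height gained by the link. Rotating back gives (ii).

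(iii) For directions less than $-54\dg$, use (ii). The inequality $K\|z\|\le\Gamma(z)$ holds at $e_{-54}$ and $e_{18}$, and by convexity it holds between them. Finally, $|ac|\le\sigma p_{18}(c-a)$ and $p_{-36}(c-a)\ge0$.
\end{proof}

Since $\Gamma$ is linear, the bounds in (iii) telescope along the chain. From now on, if $ab$ is itself a constraint, we use the subcones on its upper side.

\begin{lemma}\label{priceC}
Price (C) of a non-adjacent pair $(a,b)$ is redeemed.
\end{lemma}

\begin{proof}
The neighbor $c$ of $a$ towards $b$ lies in $T_{ab}$, so it is above $ab$. By Lemma~\ref{step}(iii), it suffices to show that (C) applies to each steep link $vv'$ of the chain. The part of $T_{vv'}$ below $vv'$ lies in $T_{ab}$. Its corners are $v$, $v'$, and a point in direction $-72\dg$ from $v'$. None of them is above $ac$ or above $cb$. So each point of this part that is above $ab$ lies in the free polygon of the chain. Below $ab$ there are no vertices by hypothesis.
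\end{proof}

It remains to redeem (A) and (B). Fix a non-adjacent flat pair $(a,b)$ and write
\[
b-a=\lambda e_{18}+\mu e_{-18},\qquad X=x(b-a)=(\lambda+\mu)\cos18\dg .
\]
Let $c\in C_{18}^a$ be the neighbor of $a$ towards $b$, and let $d\in C_{162}^b$ be the neighbor of $b$ towards $a$. Let $m_c$ be the last vertex before $b$ on the convex chain from $c$ to $b$, and let $m_d$ be the last vertex before $a$ on the convex chain from $d$ to $a$. Mirroring exchanges $a,c,\lambda$ with $b,d,\mu$. There are three cases.
\begin{enumerate}
\item One of $c,d$ is below $ab$: Lemma~\ref{below}.
\item Both are above $ab$, and $m_c\in C_{162}^b$ or $m_d\in C_{18}^a$: Lemmas~\ref{find} and~\ref{split}.
\item Both are above $ab$, $m_c\notin C_{162}^b$, and $m_d\notin C_{18}^a$: Lemma~\ref{cross}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
These lemmas and Lemma~\ref{priceC} give the hypothesis of Lemma~\ref{induction}. So each visibility edge $ab$ is spanned by a path of length at most $K|ab|$. Apply this to every edge of a shortest path in the visibility graph.
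\end{proof}

\begin{lemma}\label{below}
If $c$ is below $ab$, then (A) and (B) are redeemed.
\end{lemma}

\begin{proof}
Suppose first that $(m_c,b)$ is flat. So is $(a,m_c)$, and the walk $a,m_c,b$ redeems (A). There is no floor, because $m_c\in L_{ab}$ satisfies $p_{-36}(m_c)<p_{-36}(b)$ and $p_{36}(m_c)>p_{36}(a)$.

Otherwise all links of the chain have direction greater than $18\dg$. Reflect in the bisector of $C_{18}^a$ and apply Lemma~\ref{step}(iii). The walk through $c$ has price at most
\[
\Gamma(\lambda e_{18}+\mu e_{54})=kX+\delta\lambda-(k\cos18\dg-1)\mu\le kX+\delta\lambda-\mu .
\]
This is at most $KX$, which redeems (A). If $n$ is a floor, then $c\in L_{ab}$ and $p_{36}(c)>p_{36}(a)$ force $p_{-36}(c)\ge p_{-36}(n)$. On $T_{ab}$, the function $p_{-36}$ is largest at the corner $a+(\sigma\lambda+\mu)e_{-18}$. Hence $\rho_a\le2\tau\lambda+(1-\tau)\mu$, and so $\lambda-\rho_a\ge\delta\lambda-\mu$. This redeems (B).
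\end{proof}

Let $\Gamma'$ be the mirror image of $\Gamma$.

\begin{lemma}\label{find}
In Case 2 there is a vertex $v\in C_{18}^a\cap C_{162}^b$ above $ab$ such that $\triangle avb$ is free and
\begin{itemize}
\item $(a,v)$ is flat, or some walk from $a$ to $v$ has price at most $\Gamma(v-a)$;
\item $(v,b)$ is flat, or some walk from $b$ to $v$ has price at most $\Gamma'(v-b)$.
\end{itemize}
\end{lemma}

\begin{proof}
By mirroring, assume that $m=m_c$ lies in $C_{162}^b$. By Lemma~\ref{step}, $\triangle amb$ is free and some walk from $a$ to $m$ has price at most $\Gamma(m-a)$. If $(m,b)$ is flat or $d=m$, take $v=m$.

Otherwise $m$ lies in the same subcone of $b$ as $a$ and $d$, and $d$ is closer than both $a$ and $m$. As $\triangle amb$ is free, $d$ is above $bm$. In particular, $bm$ is not a constraint. Apply the mirror image of Lemma~\ref{step} to the pair $(b,m)$. Follow the chain from $d$ to $m$ for as long as the mirrored directions are less than $18\dg$, and let $v$ be the vertex reached. The walk $b,d,\dots,v$ has price at most $\Gamma'(v-b)$. The remaining links, traversed from $m$ to $v$, have directions in $(-54\dg,-18\dg)$, where $K\|\c\cdot\|\le\Gamma$. They extend the walk from $a$ to $m$ into a walk from $a$ to $v$ of price at most $\Gamma(v-a)$.

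If $v\ne m$, then $v$ is above $ab$ and below $am$. So $v\in C_{18}^a$, and $av$ crosses $bm$ at a point $z$. We have $\triangle abz\subseteq\triangle abm$. The triangle $\triangle bzv$ lies in $\triangle bdm$, on the same side as $b$ of the line through the link that leaves $v$ towards $m$. It therefore lies in the free polygon of that chain, and $\triangle avb$ is free.
\end{proof}

\begin{lemma}\label{split}
In Case 2, (A) and (B) are redeemed.
\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{find}. On steep vectors $\Gamma(z)\le K\,x(z)$, since this holds at $e_{18}$ and $e_{54}$. So the two halves of a walk through $v$ have prices at most $K\,x(v-a)$ and $K\,x(b-v)$. This redeems (A).

Now let $n$ be a floor of $(a,b)$, and write
\[
v-a=\lambda_1e_{18}+\mu_1e_{-18},\qquad b-v=\lambda_2e_{18}+\mu_2e_{-18}.
\]
We claim that the first half can be given a price at most
\begin{equation}\label{half}
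k\,x(v-a)+(\lambda_1-\rho_a)^++t_1,\qquad
t_1=\begin{cases}\bigl(\mu_1-p_{36}(v-n)/\kappa\bigr)^+&\text{if $(a,v)$ is flat,}\\
\mu_1&\text{if $(a,v)$ is steep.}\end{cases}
\end{equation}

We have $T_{av}\subseteq T_{ab}$ and $U_{av}\subseteq U_{ab}$, and in the flat case also $T_{va}\subseteq T_{ba}$ and $U_{va}\subseteq U_{ba}$. The points of these sets below $av$ have $p_{18}\le p_{18}(v)<p_{18}(b)$. So each of them that is above $ab$ lies in the free triangle $\triangle avb$. It follows that no vertex of $L_{av}$, or in the flat case of $L_{va}$, is interior to $C_{90}^n$. Also $v\in C_{90}^n$. In the flat case $n$ is thus a floor of $(a,v)$, and \eqref{half} is price (B).

In the steep case $v-a=\alpha e_{18}+te_{54}$, with $t=-\mu_1>0$ and $\alpha\le\lambda_1$. The part of $U_{av}$ below $av$ has $p_{36}>p_{36}(a)$, and on it
\[
p_{-36}(z-a)<\sigma\,x(v-a)\le2\tau\kappa\lambda_1 .
\]
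If $\rho_a\ge2\tau\lambda_1$, this part is interior to $C_{90}^n$ and hence empty, so Lemma~\ref{steep} gives \eqref{half}. Otherwise $\lambda_1-\rho_a>\delta\alpha$, and \eqref{half} follows from
\[
\Gamma(v-a)=k\,x(v-a)+\delta\alpha-(k\cos54\dg-1)t\le k\,x(v-a)+\delta\alpha-t .
\]

By mirroring, the second half has price at most $k\,x(b-v)+(\mu_2-\rho_b)^++t_2$. Here $t_2=(\lambda_2-\rho)^+$ with $\rho=p_{-36}(n-v)/\kappa$ if $(v,b)$ is flat, and $t_2=\lambda_2<0$ otherwise. It remains to prove
\begin{equation}\label{add}
(\lambda_1-\rho_a)^++t_2\le(\lambda-\rho_a)^+,
\end{equation}
because \eqref{add} and its mirror image show that the two halves together redeem (B).

If $(v,b)$ is not flat, then \eqref{add} follows from $\lambda=\lambda_1+\lambda_2$ and $\lambda_2<0$. If it is flat, we have
\[
\rho=\rho_a-\tau\lambda_1-(1-\tau)\mu_1\qquad\text{and}\qquad \rho\ge\tau\lambda_2+(1-\tau)\mu_2>0,
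\]
the latter because $b\in C_{90}^n$. When $\lambda_1\ge\rho_a$, use $t_2\le\lambda_2$. When $\lambda_1<\rho_a$ and $\lambda_1\ge\mu_1$, use $\lambda_2-\rho=\lambda-\rho_a-(1-\tau)(\lambda_1-\mu_1)$. Finally, if $\lambda_1<\rho_a$ and $\lambda_1<\mu_1$, then $av$ has negative slope. So does $vb$, because $v$ is above $ab$. Then $\lambda_2<\mu_2$, whence $\rho\ge\lambda_2$ and $t_2=0$.
\end{proof}

\section{The crossing case}\label{crossing}

In Case 3 the smaller value $kX$ can be reached without any floor.

\begin{lemma}\label{cross}
In Case 3, some walk from $a$ to $b$ with two or more links has price at most $kX$.
\end{lemma}

Since $m_c\notin C_{162}^b$, every link of the chain from $c$ to $b$ has direction in $(-72\dg,-54\dg)$. So $c$ has direction in $(108\dg,126\dg)$ from $b$. By mirroring, $d$ has direction in $(54\dg,72\dg)$ from $a$. We can therefore write
\[
c=b+\xi e_{108}-\eta e_{54},\qquad d=a+\xi'e_{72}-\eta'e_{126},\qquad \xi,\eta,\xi',\eta'>0 .
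\]
Moreover $c$ lies inside $\angle bad$ and $d$ lies inside $\angle abc$, so $ac$ and $bd$ cross at a point $o$. Suppose that Lemma~\ref{cross} fails. We first restrict the positions of $c$ and $d$, and then connect them.

\begin{lemma}\label{position}
We have $\xi>0.684\lambda+0.768\mu$ and $\xi'>0.768\lambda+0.684\mu$. Furthermore,
\[
|ac|+k\,x(c-d)+|db|\le kX .
\]
\end{lemma}

\begin{proof}
Put $F(r)=|b-a+re_{108}|$, which is $1$-Lipschitz. The vector $c-a$ makes an acute angle with $e_{54}$, so $|ac|\le F(\xi)$. By Lemma~\ref{step}(ii), the walk from $a$ through $c$ and along the chain has price at most
\[
F(\xi)+k\xi+(2\cos36\dg-k\cos54\dg)\eta\le F(\xi)+k\xi .
\]
Let $\xi_0=0.684\lambda+0.768\mu$. The triangle inequality gives
\[
F(\xi_0)\le\lambda\,|e_{18}+0.684e_{108}|+\mu\,|e_{-18}+0.768e_{108}|\le1.2116\lambda+0.8289\mu .
\]
Hence $F(\xi_0)+k\xi_0\le4.324(\lambda+\mu)<kX$. As $F(r)+kr$ is increasing, $\xi>\xi_0$.

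Next, $x(b-c)\ge\xi\sin18\dg$. The function $F(r)-kr\sin18\dg$ is decreasing because $k\sin18\dg>1.406$. Therefore
\[
|ac|-k\,x(b-c)\le F(\xi_0)-1.406\,\xi_0\le(\lambda-\mu)/4 .
\]
Mirroring gives the bound on $\xi'$ and $|db|-k\,x(d-a)\le(\mu-\lambda)/4$. Add the last two inequalities and use $x(c-d)=X-x(b-c)-x(d-a)$.
\end{proof}

\begin{lemma}\label{middle}
Some walk from $d$ to $c$ has price at most $k\,x(c-d)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{chain} to $\triangle doc$. The directions of the links, from $d$ to $c$, lie between those of $b-d$ and $c-a$, and hence in $(-54\dg,54\dg)$. So $x$ and $p_{18}$ increase along the chain, and $p_{162}$ decreases.

\emph{The chain is well above $ab$.} We have $p_{36}(d-a)=\xi'\cos36\dg$, and $d-a$ has direction in $(54\dg,72\dg)$. By Lemma~\ref{position},
\begin{align*}
p_{72}(d-a)&\ge\xi'\cos36\dg>0.62\lambda+0.55\mu>p_{72}(b-a),\\
p_{54}(d-a)&\ge\xi'\cos36\dg/\cos18\dg>0.65\lambda+0.58\mu>0.8\,p_{54}(b-a),\\
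x(c-a)&\le X-\xi\sin18\dg<0.8X .
\end{align*}
Put $q=a+0.8(b-a)$. The points $b$, $c$, and $d$ all satisfy $p_{72}\ge p_{72}(b)$ and $p_{54}\ge p_{54}(q)$. The chain lies in $\triangle bcd$, so its vertices satisfy these too. They also satisfy $x<x(q)$ and $p_{18}<p_{18}(b)$.

\emph{If a link $(v,v')$ is flat or steep, then $L_{vv'}$ is empty.} Suppose that $z\in L_{vv'}$ is a vertex. If $z\in T_{vv'}$, then $p_{72}(z)\ge p_{72}(b)$ and $p_{18}(z)<p_{18}(b)$. If $z\in U_{vv'}$, then $p_{54}(z)>p_{54}(q)$ and $x(z)<x(q)$. Either way $z$ is above $ab$. Also $p_{18}(z)<p_{18}(v')\le p_{18}(c)$ and $p_{162}(z)<p_{162}(v)\le p_{162}(d)$.

If $z$ is below $ac$, then it lies in $\triangle cab$ and has smaller $p_{18}$ than every vertex of the chain from $c$ to $b$. So it lies in the free polygon of that chain, which is impossible. By mirroring, $z$ is not below $bd$. Then $z$ is inside $\angle doc$ and below $vv'$, so it lies in the free polygon of the chain from $d$ to $c$. This is impossible too.

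\emph{Pricing the links.} The last two paragraphs also hold mirrored. So for a flat link both $L_{vv'}$ and $L_{v'v}$ are empty. Any point $n$ sufficiently far below it is then a floor, and (B) gives the price $k\,x(v'-v)$. For a steep link, (C) applies, and Lemma~\ref{steep} gives a walk of price at most $k\,x(v'-v)$. The remaining links are mirror images of steep ones. Summing over the chain proves the lemma.
\end{proof}

By Lemmas~\ref{position} and~\ref{middle}, the walk $a,c,\dots,d,b$ has price at most $kX$. This contradiction proves Lemma~\ref{cross} and completes the proof of Theorem~\ref{main}.

\section{Proving a lower bound of $4$}\label{lowersec}

As in~\cite{BMRV}, we destroy edges by putting points near the corners of canonical triangles. We repeat one pattern at geometrically decreasing scales, and certify distances by a potential $h$ that changes along each edge by at most the length of that edge.

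\paragraph{The pattern.} The points of level $0$ are listed below, with $\varphi=(1+\sqrt5)/2$. For $i\in\mathbb Z$ and each listed point $z_0$, put $z_i=\tau^iz_0$ and $h(z_i)=(-\tau)^ih(z_0)$. Let $\bar z_i$ be the reflection of $z_i$ in the line through the origin with direction $162\dg$, and put $h(\bar z_i)=-h(z_i)$. To break ties, rotate each $b_i$ about the origin by a tiny angle $\varepsilon>0$, and each $\bar b_i$ by $-\varepsilon$. This puts $b_{i+1}$ just inside $C_{90}^{\bar b_i}$ and just lower than $b_i$.

The table gives the neighbors in this infinite set, and all others follow by scaling and reflection. The points lie on sixteen rays from the origin, so each entry is a finite comparison.
\[
\begin{array}{c|c|c|ccccc}
&\text{position}&h&C_{18}&C_{90}&C_{162}&C_{234}&C_{306}\\\hline
b_0&(1000\varphi,0)&2000\cos18\dg&f_{-1}&u_0&g_0&\bar b_1&\bar u_{-1}\\
f_0&(1307,946)&443&v_0&s_{-1}&g_0&v_1&w_0\\
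g_0&(930,945)&735&f_0&t_{-1}&s_0&t_0&u_0\\
u_0&(1528,271)&1618&f_{-1}&w_0&g_0&\bar b_1&b_0\\
w_0&(1862,760)&1027&f_{-1}&v_0&f_0&u_0&\bar u_{-1}\\
v_0&(1858,772)&1020&f_{-1}&s_{-1}&f_0&u_0&w_0\\
s_0&(330,860)&170&g_0&t_{-1}&-&t_0&g_1\\
t_0&(180,692)&0&s_0&t_{-1}&-&s_1&g_1
\end{array}
\]
At $\varepsilon=0$, the edge $b_0\bar b_1$ has length equal to its change in $h$. Every other edge is strictly longer than its change in $h$. The closest comparisons are these.
\[
\begin{array}{c|ccccccc}
\text{edge}&b_1f_0&b_0g_0&b_0u_0&f_0v_0&f_0w_0&u_0w_0&u_0v_0\\\hline
\text{change in }h&1169.5&1167.1&284.1&577&584&591&598\\
\text{length}&1170.3&1168.9&285.6&577.8&585.3&592.2&599.9
\end{array}
\]

\paragraph{The finite graph.} Keep only the levels $0,\dots,N$, and call these points \emph{inner}. Move $\bar b_0$ by $\varepsilon^2e_{-18}$, so that $p_{162}(\bar b_0)<p_{162}(b_0)$. Add a constraint from $b_0$ in direction $63\dg$ and one from $\bar b_0$ in direction $261\dg$. Make them so long that no path through their far endpoints matters; we ignore those endpoints from now on.

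Add six \emph{outer} points. The first, $a$, lies $\varepsilon$ to the right of the intersection of the rays that leave $b_0$ in direction $-18\dg$ and $\bar b_0$ in direction $18\dg$. Put $h(a)=-2000\cos18\dg-1000/\sin36\dg$.
\[
\begin{array}{c|c|c|ccccc}
&\text{position}&h&C_{18}&C_{90}&C_{162}&C_{234}&C_{306}\\\hline
a&\approx(2927.05,-425.33)&\approx-3603.4&c_5&c_2&\bar b_0&-&-\\
c_1&(2424,1108)&535&c_4&-&-&b_0&c_3\\
c_2&(4030,1100)&-1725&-&-&c_4&a&c_3\\
c_3&(4220,520)&-1350&-&c_2&c_1&c_5&-\\
c_4&(3227,2000)&-600&-&-&-&c_1&c_2\\
c_5&(4215,-700)&-2400&-&c_3&a&-&-
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{lower}]
The inner points all see one another, and they see outer points only across the segment $b_0\bar b_0$. An outer point in a cone of an inner point is farther along the bisector than every inner point. So each neighbor in the first table that has level $0,\dots,N$ remains a neighbor.

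A cone whose listed neighbor has level $-1$ contains no inner point. It contains no visible outer point either, with two exceptions, which give the edges $b_0c_1$ and $\bar b_0a$. A cone whose listed neighbor has level $N+1$ still contains a point of level $N$. This creates $O(1)$ new edges, whose endpoints all have $h=O(\tau^N)$.

At $\varepsilon=0$, the edge $a\bar b_0$ has length $1000/\sin36\dg$, which equals its change in $h$. The other edges at outer points are strictly longer than their change in $h$. The closest are $b_0c_1$ ($1367.1<1370.1$), $ac_2$ ($1878.4<1882.3$), and $c_1c_3$ ($1885<1889.8$).

Now let $\varepsilon\to0$ and then $N\to\infty$. Every path from $a$ to $b_0$ has length at least $h(b_0)-h(a)-o(1)$. These two points see each other, and $|ab_0|\to1000\cot36\dg$. The spanning ratio is therefore at least
\[
\frac{4\cos18\dg+1/\sin36\dg}{\cot36\dg}-o(1)=\frac{\sqrt5+1}{\cos36\dg}-o(1)=4-o(1).
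\]
For $\varepsilon>0$ the comparisons that decide the edges are strict, so a last, smaller perturbation gives general position.
\end{proof}

\section{Open Problems}\label{open}

The worst-case spanning ratio of the constrained $\Theta_5$-graph lies between $4$ and $4.78$. We have not determined it, nor the ratio for $S=\emptyset$. We did not tune the upper bound for $S=\emptyset$, and our lower bound needs its two constraints. It is open whether constraints increase the worst-case ratio at all; for six cones they do not~\cite{BFRV}.

\end{document}
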